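\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=1.15in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{background}[theorem]{Background}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On a short proof of Bradley's counterexamples to the central limit theorem for reversible Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradley constructed three classes of strictly stationary, countable-state, reversible Markov chains that have finite second moments but violate the central limit theorem. They exhibit, respectively, almost quadratic growth of variances, a mixing rate of almost $1/n$, and a prescribed mixing rate together with a quantile bound. This paper gives a short, self-contained proof of all three theorems, with all of their conclusions. The original infinite superposition of independent chains is replaced by a single chain on a star. Its mixing rate is bounded by a short induction. A one-step recursion approximates the characteristic functions of its partial sums, uniformly in the number of summands, and this yields both the dissipation property and the non-normal partial limit law.
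\end{abstract}

\begin{center}
absolute regularity; reversible Markov chain; central limit question
\end{center}

\section{Introduction}\label{sc1}

All Markov chains constructed below are real-valued, strictly stationary, and indexed by $\Z$. We write CLT for ``central limit theorem''.

By results of Roberts and Rosenthal \cite{RR} and Roberts and Tweedie \cite{RT}, a finite second moment suffices for the CLT when a reversible chain is $\beta$-mixing at an exponential rate. For slower rates, Doukhan, Massart, and Rio \cite{DMR} gave reversible counterexamples with power-type mixing, and Bradley \cite{B1} gave ones with almost exponential mixing. Necessary conditions for the CLT in the reversible case have recently been obtained by Brown, Rosenthal, and Zhou \cite{BRZ} and by Cuny and Lin \cite{CL}.

Bradley \cite{B2} examined how good the tails and the mixing rate of a reversible counterexample can be simultaneously. His most general result is [\cite{B2}, Theorem 5.5]. It has two companions for bounded chains, [\cite{B2}, Theorems 3.4 and 4.4]. The purpose of this paper is to prove all three more simply.

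The examples in \cite{B2} are infinite weighted sums of independent three-state chains. One must show that the sum determines its summands, so that it is Markovian, and that it is irreducible. One must also estimate the quantiles of the sum, couple each summand with an i.i.d.\ sequence to find the limit law, and prove dissipation by a further argument. Several of those steps are imported from \cite{B1}.

Here the three-state chains are instead \emph{glued together at the state $0$}. The result is one explicit transition matrix, from which irreducibility, reversibility, the marginal law, and the covariances can be read off. Independence of the pieces is lost, but two short estimates replace it: Lemma \ref{lem:mix} for the mixing rate, and Lemma \ref{lem:cf} for the characteristic functions. No result of \cite{B1} or \cite{B2} is used. Beyond elementary probability, we need only L\'evy's continuity theorem, convergence to equilibrium for countable-state chains, and the standard formula (\ref{eq:beta}).

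Several ingredients are not new. The three-state pieces, the separation of their scales, the normalizing constants, and the main devices for choosing parameters in Sections \ref{sc6}--\ref{sc8} (notably the tangent lines to $\log f$) are Bradley's \cite{B1,B2}. Reversible chains that hold for a geometric time and then regenerate are classical; see \cite{DMR} and Rio \cite{Rio}. The closest use of them is by Zhao, Woodroofe, and Voln\'y [\cite{ZWV}, Section 3], who exploit symmetry to compute covariances, as in Lemma \ref{lem:var}, and obtain normal and stable limits. Lemma \ref{lem:mix} is an explicit estimate in the spirit of subgeometric renewal theory \cite{NT}. The identity behind Lemma \ref{lem:cf} is a form of Wald's identity, used as an elementary substitute for Nagaev's eigenfunction method \cite{Nagaev}. Characteristic functions of stopped sums are also used, for a different purpose, in \cite{BRZ}.

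Section \ref{sc2} fixes notation. Sections \ref{sc3} and \ref{sc4} state the theorems for the bounded and unbounded cases. Section \ref{sc5} defines and analyzes the chain. Sections \ref{sc6}, \ref{sc7}, and \ref{sc8} prove the three theorems by choosing its parameters.

\section{Mixing conditions and Markov chains}\label{sc2}

\begin{notations}\label{nt:mix}
Let $X:=(X_k,k\in\Z)$ be strictly stationary with $E[X_0^2]<\infty$. Put $S_0:=0$, and for $n\in\N:=\{1,2,\dots\}$ put
\[
S_n:=X_1+\dots+X_n,\qquad \bh(n):=n^{-1}\var(S_n).
\]
Let $\alpha(n)$ and $\beta(n)$ be the usual coefficients of strong mixing and absolute regularity between $\sigma(X_k,k\le0)$ and $\sigma(X_k,k\ge n)$. Since $\alpha(n)\le\beta(n)$ always holds, only $\beta(n)$ has to be estimated. If $X$ is a countable-state Markov chain with marginal law $\pi$ and $n$-step transition probabilities $p^n(x,y)$, then only $X_0$ and $X_n$ matter in that coefficient (see [\cite{B0}, Theorem 7.3]), so that
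\begin{equation}\label{eq:beta}
\beta(n)=\sum_x\pi(x)\,d_x(n),\qquad\text{where}\quad
d_x(n):=\frac12\sum_y|p^n(x,y)-\pi(y)|\le1 .
\end{equation}
\end{notations}

\begin{notations}
As in \cite{B2}, $\mu_{\rm P1sL}$ is the compound Poisson law with intensity $1$ whose jumps have the Laplace density $\frac12e^{-|x|}$. Its characteristic function is
\begin{equation}\label{eq:mu}
s\mapsto\exp\Bigl(\frac1{1+s^2}-1\Bigr).
\end{equation}
\end{notations}

The conclusions shared by the three theorems are collected in one definition.

\begin{definition}\label{def:C}
A sequence $X$ satisfies \emph{Condition $\cC$} if it is a real, strictly stationary, countable-state, irreducible, aperiodic, reversible Markov chain with $E[X_0^2]<\infty$ and $E[X_0]=0$, and the following three statements hold.

\smallskip
(C1) As $n\to\infty$, one has $\bh(n)\to\infty$ and, for every $c>0$,
\[
\sup_{r\in\R}P\bigl(|n^{-1/2}S_n-r|<c\bigr)\to0 .
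\]

(C2) There are positive integers $J(1)<J(2)<\cdots$ and positive numbers $b_j\to\infty$ such that $S_{J(j)}/b_j\to\mu_{\rm P1sL}$ in distribution.

\smallskip
(C3) For every $N\in\N$, $\ \limsup_{n\to\infty}\bh(Nn)/\bh(n)=N$.
\end{definition}

Statements (C1) and (C2) correspond to conclusions (iii) and (iv) of [\cite{B2}, Theorem 3.4], and (C3) is the second half of conclusion (iv) of [\cite{B2}, Theorem 4.4]. By convergence of types, (C2) prevents $S_n$ from converging to a non-degenerate normal law under any centering and scaling.

\section{The bounded case --- variances and mixing rates}\label{sc3}

\begin{background}
Consider a bounded, centered, strictly stationary sequence. Ergodicity forces $\var(S_n)=o(n^2)$. Merlev\`ede and Peligrad \cite{MP} proved a CLT under the assumptions $\alpha(n)=o(1/n)$ and $\liminf\bh(n)>0$. Davydov's non-reversible counterexamples \cite{Davydov} come within an arbitrarily small power of $n$ of each of those two rates. The next two theorems, which are Theorems 3.4 and 4.4 of \cite{B2}, show that reversible counterexamples come within any factor that tends to infinity.
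\end{background}

\begin{theorem}[Bradley]\label{thmA}
Let $(q_n,n\in\N)$ be positive numbers with $q_n\to0$. Then there is a chain $X$ satisfying Condition $\cC$ such that $|X_0|\le2$ and $\var(S_n)\ge q_nn^2$ for all sufficiently large $n$.
\end{theorem}

\begin{theorem}[Bradley]\label{thmB}
Let $(g_n,n\in\N)$ be positive numbers with $g_n\to\infty$. Then there is a chain $X$ satisfying Condition $\cC$ such that $|X_0|\le2$ and, for every $n\in\N$,
\[
\alpha(n)\le\beta(n)\le4g_n/n\qquad\text{and}\qquad\bh(n)\le g_n .
\]
\end{theorem}

\section{The unbounded case --- with quantiles}\label{sc4}

\begin{notations}\label{nt:Q}
For $z\in(0,1)$, put $Q(z):=\inf\{t\ge0:P(|X_0|>t)\le z\}$. Under Lebesgue measure on $(0,1)$, the nonincreasing function $Q$ has the same distribution as $|X_0|$.
\end{notations}

The CLTs in \cite{DMR} and \cite{MP} require the numbers $\int_0^{\alpha(n)}Q^2(z)\,dz$ to be, respectively, summable and $o(1/n)$. The following result, Theorem 5.5 of \cite{B2}, limits how far reversibility can relax such requirements.

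\begin{theorem}[Bradley]\label{thmC}
Let $f:[1,\infty)\to(0,1]$ be continuous, strictly decreasing to $0$, and differentiable on $(1,\infty)$. Assume that

\smallskip
{\rm(a)} $\log f$ is convex;

{\rm(b)} $e^{cx}f(x)\to\infty$ as $x\to\infty$, for every $c>0$; and

{\rm(c)} $xf(x)$ is nonincreasing on $[\bw,\infty)$, for some $\bw>1$.

\smallskip\noindent
Let $g:[1,\infty)\to[1,\infty)$ satisfy $g(x)\to\infty$ as $x\to\infty$. Then there is a chain $X$ satisfying Condition $\cC$ such that
\begin{align}
&\alpha(n)\le\beta(n)\le f(n)\quad\text{and}\quad\bh(n)\le g(n)&&\text{for all }n\in\N,\label{eq:C1}\\
&\int_0^{f(x)}Q^2(z)\,dz\le\frac{-f'(x)}{f(x)}\,g(x)&&\text{for all }x>1.\label{eq:C2}
\end{align}
\end{theorem}

\begin{remark}
The statement in \cite{B2} also assumes a continuous second derivative, which is not needed here. The choices $f(x)=x^{-p}$ with $p>1$ and $f(x)=\exp(-x^q)$ with $0<q<1$ give Corollaries 5.7 and 5.8 of that paper.
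\end{remark}

\section{Preliminaries}\label{sc5}

This section has four parts. They treat the chain and its variances, its mixing rate, its characteristic functions, and Condition $\cC$.

\bigskip
{\bf Sub-section 5A: The star chain.}

\begin{definition}\label{def:star}
For $j\in\N$, let $h_j>0$, $\eps_j>0$, and $\theta_j\in(0,1)$, and write
\[
v_j:=h_j^2\eps_j,\qquad B_j:=v_j/\theta_j,\qquad\eps:=\sum_{j\ge1}\eps_j .
\]
Assume that the $h_j$ are distinct, that $\eps\le1/9$, and that $\sum_{j\ge1}v_j<\infty$. On the state space $\{0,\pm h_1,\pm h_2,\dots\}$, put $\pi(0):=1-\eps$ and, for $x=\pm h_j$,
\[
\pi(x):=\frac{\eps_j}2,\qquad p(x,x):=1-\theta_j,\qquad p(x,0):=\theta_j,\qquad
p(0,x):=\frac{\eps_j\theta_j}{2\pi(0)} .
\]
The only other nonzero transition probability is $p(0,0):=1-\sum_j\eps_j\theta_j/\pi(0)\ge7/8$. Since $\pi(0)p(0,x)=\pi(x)p(x,0)$, detailed balance holds. The strictly stationary Markov chain $X$ with marginal law $\pi$ and transition matrix $p$ is called the \emph{star chain} with these parameters.
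\end{definition}

A star chain is evidently reversible, irreducible, and aperiodic, with $E[X_0]=0$ and $E[X_0^2]=\sum_jv_j$. A stay at $h_j$ or $-h_j$ has the length of a geometric random variable $G_j$, where
\[
P(G_j=m)=\theta_j(1-\theta_j)^{m-1}\quad(m\in\N),\qquad E[G_j^2]=(2-\theta_j)/\theta_j^2 .
\]
For the rest of this section, $X$ is a star chain.

\begin{lemma}\label{lem:var}
For all $n,j\in\N$,
\[
nv_j(1-n\theta_j)\ \le\ \bh(n)\ \le\ \sum_{\ell\ge1}\min\{nv_\ell,\,2B_\ell\}.
\]
\end{lemma}

\begin{proof}
By symmetry, $x\mapsto x\,1_{\{|x|=h_\ell\}}$ is an eigenfunction of $p$ with eigenvalue $1-\theta_\ell$. In $L^2(\pi)$ these functions are orthogonal, have squared norms $v_\ell$, and add up to $x\mapsto x$. Hence $E[X_0X_k]=\sum_\ell v_\ell(1-\theta_\ell)^{|k|}$, and
\[
\bh(n)=\sum_{\ell\ge1}\frac{v_\ell}n\sum_{k=1}^n\sum_{m=1}^n(1-\theta_\ell)^{|k-m|}.
\]
The innermost sum is at most $\min\{n,2/\theta_\ell\}$ and at least $n(1-\theta_\ell)^n\ge n(1-n\theta_\ell)$. For the lower bound, keep only the term $\ell=j$.
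\end{proof}

\medskip
{\bf Sub-section 5B: The mixing rate.}

\begin{lemma}\label{lem:mix}
For every $n\in\N$, $\ \beta(n)\le4\sum_{j\ge1}\eps_je^{-\theta_jn/2}$.
\end{lemma}

\begin{proof}
Put $\rho_j:=1-\theta_j/2$. With $d_x(n)$ as in (\ref{eq:beta}), define for $n\ge0$
\[
R(n):=\sum_j\eps_j\rho_j^n,\qquad D(n):=\sum_{x\ne0}\pi(x)d_x(n).
\]
Stationarity gives $\sum_x\pi(x)\,(p^n(x,\cdot)-\pi)=0$. By the triangle inequality, $\pi(0)d_0(n)\le D(n)$, and therefore $\beta(n)\le2D(n)$. So it suffices to prove that $D(n)\le2R(n)$.

We use induction, starting from $D(0)\le\eps=R(0)$. Let $n\ge1$, and assume the claim for all smaller indices. For $x=\pm h_j$, conditioning on the time of the first visit to $0$ gives
\[
d_x(n)\ \le\ P(G_j>n)+\sum_{m=1}^nP(G_j=m)\,d_0(n-m)\ \le\ \rho_j^n+\frac2{\pi(0)}\sum_{m=1}^nP(G_j=m)\,R(n-m).
\]
For $1\le m\le n$ one has $\rho_\ell^{n-m}\rho_j^m\le\rho_\ell^n+\rho_j^n$, and hence $R(n-m)\le\rho_j^{-m}(R(n)+\eps\rho_j^n)$. Also $E[\rho_j^{-G_j}]=\theta_j/(\rho_j-1+\theta_j)=2$. Thus
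\[
d_x(n)\le\rho_j^n+\frac4{\pi(0)}\bigl(R(n)+\eps\rho_j^n\bigr).
\]
Multiply by $\pi(x)$ and sum over $x\neq0$. This gives $D(n)\le(1+8\eps/\pi(0))R(n)\le2R(n)$, because $\eps\le1/9$.
\end{proof}

\medskip
{\bf Sub-section 5C: Characteristic functions.} For $t\in\R$, define
\[
\psi_j(t):=\eps_j\theta_j\,E[1-\cos(th_jG_j)],\qquad\psi(t):=\sum_{j\ge1}\psi_j(t).
\]
Then $0\le\psi\le2\eps<1$. From $1-\cos y\le\min\{2,y^2/2\}$, the value of $E[G_j^2]$, and dominated convergence,
\begin{equation}\label{eq:psi}
0\le\psi_j(t)\le\min\{2\eps_j\theta_j,\ B_jt^2\},\qquad
\lim_{t\to0}\frac{\psi_j(t)}{t^2}=\Bigl(1-\frac{\theta_j}2\Bigr)B_j\ge\frac{B_j}2 .
\end{equation}
The next lemma says that, at low frequencies, $S_n$ behaves like a sum of $n$ independent random variables with characteristic function $1-\psi$.

\begin{lemma}\label{lem:cf}
As $t\to0$, $\ \sup_{n\ge0}\bigl|E[e^{itS_n}]-(1-\psi(t))^n\bigr|\to0$.
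\end{lemma}

\begin{proof}
Put $u_t(0):=1$, and $u_t(x):=E[e^{itx(G_j-1)}]$ for $x=\pm h_j$. Put $\chi:=1_{\{0\}}/\pi(0)$. Then for every state $x$,
\begin{equation}\label{eq:wald}
\sum_yp(x,y)\,e^{ity}u_t(y)=u_t(x)-\psi(t)\chi(x).
\end{equation}
Indeed, for $x=\pm h_j$ both sides equal $\theta_j+(1-\theta_j)E[e^{itxG_j}]$, and for $x=0$ both equal $1-\psi(t)/\pi(0)$. Define
\[
a_n:=E[e^{itS_n}u_t(X_n)],\qquad\eta(t):=E|u_t(X_0)-1|,\qquad
\delta(t):=\sup_{n\ge0}\bigl|E[e^{itS_n}(\chi(X_n)-1)]\bigr| .
\]
By (\ref{eq:wald}) and the Markov property,
\[
a_{n+1}=(1-\psi(t))\,a_n+\psi(t)\,E\bigl[e^{itS_n}(u_t(X_n)-\chi(X_n))\bigr].
\]
The last expectation has modulus at most $\eta(t)+\delta(t)$. Since $|a_0-1|\le\eta(t)$ and $0\le\psi(t)\le1$, induction gives $|a_n-(1-\psi(t))^n|\le\eta(t)+\delta(t)$ for all $n$. The supremum in the lemma is therefore at most $2\eta(t)+\delta(t)$.

By bounded convergence, $\eta(t)\to0$ as $t\to0$. To estimate $\delta(t)$, fix $m\in\N$ and replace $S_n$ in its definition by $S_{\max\{n-m,0\}}$. Since $|\chi-1|\le1$, this changes the expectation by at most $m|t|E|X_0|$. Conditioning on $\sigma(X_k,k\le n-m)$ then gives
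\[
\delta(t)\le m|t|\,E|X_0|+E\Bigl|\frac{p^m(X_0,0)}{\pi(0)}-1\Bigr| .
\]
Let $t\to0$ and then $m\to\infty$. Since $p^m(x,0)\to\pi(0)$ for each $x$, bounded convergence shows that $\delta(t)\to0$.
\end{proof}

\medskip
{\bf Sub-section 5D: Separated scales.}

\begin{lemma}\label{lem:C}
A star chain satisfies Condition $\cC$ provided that
\begin{equation}\label{eq:sep}
(\eps_j)\text{ is nonincreasing},\qquad v_{j+1}/v_j\to0,\qquad\text{and}\qquad B_{j+1}/B_j\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta_j=v_j/B_j$, we also have $\theta_{j+1}/\theta_j\to0$. Thus $\theta_j\to0$ and $B_j\to\infty$, and comparison with geometric series gives
\begin{equation}\label{eq:sums}
\sum_{\ell<j}B_\ell=o(B_j),\qquad\sum_{\ell>j}v_\ell=o(v_j),\qquad
\sum_{\ell>j}\eps_\ell\theta_\ell=o(\eps_j\theta_j).
\end{equation}

{\bf Proof of (C1).} By (\ref{eq:psi}) and $B_j\to\infty$, one has $\psi(t)/t^2\to\infty$ as $t\to0$. For each $s\ne0$ it follows that $n\psi(s/\sqrt n)\to\infty$, and so $E[e^{isS_n/\sqrt n}]\to0$ by Lemma \ref{lem:cf}. Let $\gamma$ be the standard normal law. For real $y$,
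\[
1_{\{|y|<c\}}\le e^{c^2/2}e^{-y^2/2}=e^{c^2/2}\int e^{isy}\,\gamma(ds).
\]
Hence, by bounded convergence,
\[
\sup_rP\bigl(|n^{-1/2}S_n-r|<c\bigr)\le e^{c^2/2}\int\bigl|E[e^{isS_n/\sqrt n}]\bigr|\,\gamma(ds)\to0 .
\]
In particular $\bh(n)\ge c^2P(|n^{-1/2}S_n|\ge c)\to c^2$ for every $c>0$, so $\bh(n)\to\infty$.

\smallskip
{\bf Proof of (C2).} Put $J(j):=\lceil1/(\eps_j\theta_j)\rceil$ and $b_j:=h_j/\theta_j$. Then $b_j^2=B_j/(\eps_j\theta_j)\to\infty$, and $J(j)$ is eventually strictly increasing. Fix $s\in\R$. By (\ref{eq:psi}) and (\ref{eq:sums}),
\[
\frac1{\eps_j\theta_j}\sum_{\ell\ne j}\psi_\ell(s/b_j)\ \le\ \frac{s^2}{B_j}\sum_{\ell<j}B_\ell+\frac2{\eps_j\theta_j}\sum_{\ell>j}\eps_\ell\theta_\ell\ \to\ 0 .
\]
Since $\theta_jG_j$ converges in distribution to the exponential law with mean $1$,
\[
\frac{\psi_j(s/b_j)}{\eps_j\theta_j}=1-E[\cos(s\theta_jG_j)]\ \to\ 1-\frac1{1+s^2}.
\]
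Hence $J(j)\psi(s/b_j)\to1-1/(1+s^2)$. By Lemma \ref{lem:cf}, the characteristic function of $S_{J(j)}/b_j$ converges to (\ref{eq:mu}). After finitely many $j$ are discarded, L\'evy's theorem gives (C2).

\smallskip
{\bf Proof of (C3).} Minkowski's inequality gives $\bh(Nn)\le N\bh(n)$. For the other direction, fix $a\in(0,1/N)$ and put $n_j:=\lceil a/\theta_j\rceil$, so that $n_jv_j/B_j=n_j\theta_j\to a$. By Lemma \ref{lem:var} and (\ref{eq:sums}),
\begin{align*}
\bh(n_j)&\le2\sum_{\ell<j}B_\ell+n_j\sum_{\ell\ge j}v_\ell=(a+o(1))B_j,\\
\bh(Nn_j)&\ge Nn_jv_j(1-Nn_j\theta_j)=(Na(1-Na)+o(1))B_j .
\end{align*}
Thus $\limsup_n\bh(Nn)/\bh(n)\ge N(1-Na)$. Let $a\to0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sc6}

Take $h_j:=1+1/j$ and $\eps_j:=10^{-j^2}$, which determines $v_j$. Choose positive integers $M_1<M_2<\cdots$ such that $q_n\le v_j/2$ whenever $n\ge M_j$. Then choose $\theta_j\in(0,1/(2M_{j+1})]$ recursively, so small that $B_j\ge jB_{j-1}$ for $j\ge2$.

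These parameters define a star chain with $|X_0|\le2$. It satisfies (\ref{eq:sep}), and hence Condition $\cC$. If $M_j\le n<M_{j+1}$, then by Lemma \ref{lem:var},
\[
\var(S_n)\ge n^2v_j(1-n\theta_j)\ge n^2v_j/2\ge q_nn^2 .
\]
This covers every $n\ge M_1$. \qed

\section{Proof of Theorem \ref{thmB}}\label{sc7}

Take $h_j:=1+1/j$. Starting from the auxiliary value $\eps_0:=1$, choose $\eps_j\in(0,\eps_{j-1}/(10j)]$ recursively, so small that $v_j=h_j^2\eps_j$ satisfies
\begin{equation}\label{eq:B}
\min\{nv_j,\ 2\cdot j!\}\le2^{-j}g_n\qquad\text{for all }n\in\N .
\end{equation}
This is possible because $2\cdot j!\le2^{-j}g_n$ for all but finitely many $n$. Put $\theta_j:=v_j/j!\in(0,1)$, so that $B_j=j!$.

These parameters define a star chain with $|X_0|\le2$. It satisfies (\ref{eq:sep}), and hence Condition $\cC$. Lemma \ref{lem:var} and (\ref{eq:B}) give $\bh(n)\le g_n$. Finally, $\eps_j\le v_j$ and $ne^{-\theta_jn/2}\le\min\{n,2/\theta_j\}$. So Lemma \ref{lem:mix} and (\ref{eq:B}) give $n\beta(n)\le4\sum_j\min\{nv_j,2B_j\}\le4g_n$. \qed

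\section{Proof of Theorem \ref{thmC}}\label{sc8}

The proof has four steps.

\medskip
{\bf Step 1. Tangent lines.} For $y>1$, put
\[
\lambda(y):=-f'(y)/f(y),\qquad\xi(y):=f(y)e^{y\lambda(y)} .
\]
Since $\log f$ is convex and strictly decreasing, $\lambda$ is nonincreasing and positive. By (b), $\lambda(y)\to0$ as $y\to\infty$. The tangent to $\log f$ at $y$ lies below $\log f$; that is,
\begin{equation}\label{eq:tan}
\xi(y)e^{-\lambda(y)x}\le f(x)\qquad(x\ge1,\ y>1).
\end{equation}
Letting $y\to\infty$ and then $x\to\infty$ shows that $\xi(y)\to0$. We also have
\begin{equation}\label{eq:min}
\min\{f(x),\xi(y)\}\le\frac{\xi(y)}{\lambda(y)}\,\lambda(x)\qquad(x>1,\ y\ge\bw).
\end{equation}
For $x\le y$, this holds because $\lambda(x)\ge\lambda(y)$. For $x>y$, hypothesis (c) gives both $x\lambda(x)\ge1$ and $xf(x)\le yf(y)$. Hence $f(x)\le yf(y)\lambda(x)$, and (\ref{eq:min}) follows from $y\lambda(y)\le e^{y\lambda(y)}$.

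\medskip
{\bf Step 2. The parameters.} For each $j\in\N$, fix $x_j>1$ such that
\begin{equation}\label{eq:xj}
2^{j+3}j!\le2^{-j}g(x)\qquad\text{for all }x\ge x_j .
\end{equation}
Start from the auxiliary values $\eps_0:=v_0:=1$. At stage $j$, use Step 1 to choose $y_j\ge\bw$ so large that the numbers
\[
\eps_j:=2^{-j-2}\xi(y_j)\qquad\text{and}\qquad\theta_j:=2\lambda(y_j)
\]
satisfy $\eps_j\le\eps_{j-1}/10$ and $j!\,\theta_j\le2^{-j}\min\{v_{j-1},1/x_j,\lambda(x_j)\}$. Then choose $h_j>0$, different from $h_1,\dots,h_{j-1}$, such that $B_j=h_j^2\eps_j/\theta_j$ lies in $[j!/2,\,j!]$. Since $v_j=B_j\theta_j$,
\begin{equation}\label{eq:vj}
v_j\le2^{-j}\min\{v_{j-1},\ 1/x_j,\ \lambda(x_j)\}.
\end{equation}
We have $\theta_j<1$, $\sum_{j\ge1}\eps_j\le1/9$, and $\sum_{j\ge1}v_j<\infty$, so these parameters define a star chain. It satisfies (\ref{eq:sep}), and hence Condition $\cC$.

\medskip
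{\bf Step 3. Proof of (\ref{eq:C1}).} By Lemma \ref{lem:mix} and (\ref{eq:tan}),
\[
\beta(n)\le\sum_{j\ge1}2^{-j}\xi(y_j)e^{-\lambda(y_j)n}\le f(n).
\]
If $n<x_j$, then $nv_j\le2^{-j}\le2^{-j}g(n)$ by (\ref{eq:vj}). If $n\ge x_j$, then $2B_j\le2^{-j}g(n)$ by (\ref{eq:xj}). Lemma \ref{lem:var} now gives $\bh(n)\le g(n)$.

\medskip
{\bf Step 4. Proof of (\ref{eq:C2}).} Let $x>1$. For each $j$, the function $Q$ equals $h_j$ on a set of measure $\eps_j$, and it vanishes almost everywhere outside those sets. Hence
\[
\int_0^{f(x)}Q^2(z)\,dz\le\sum_{j\ge1}h_j^2\min\{f(x),\eps_j\}.
\]
If $x<x_j$, then by (\ref{eq:vj}) the $j$th term is at most $v_j\le2^{-j}\lambda(x_j)\le2^{-j}\lambda(x)g(x)$. If $x\ge x_j$, then by $\eps_j\le\xi(y_j)$, (\ref{eq:min}), and (\ref{eq:xj}), it is at most
\[
h_j^2\,\frac{\xi(y_j)}{\lambda(y_j)}\,\lambda(x)=2^{j+3}B_j\lambda(x)\le2^{-j}\lambda(x)g(x).
\]
Summing over $j$ gives (\ref{eq:C2}), and the theorem is proved. \qed

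\end{document}
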